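\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\overline d}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}

\title[Cantor models of minimal systems]{Every infinite minimal system has an isomorphic Cantor minimal model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a homeomorphism of a compact metric space $X$ with the marker property, for instance an infinite minimal system. We prove that there is a Cantor minimal system with the same simplex of invariant measures, in such a way that corresponding ergodic measures are isomorphic. This answers, for all minimal homeomorphisms, the question of Downarowicz about zero-dimensional isomorphic models. No assumption is made on the mean dimension or on the simplex.

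The second main result, which is used to prove the first, says that disjoint closed subsets of $X$ can be separated by a closed set which is null for all ergodic measures of finite entropy at once.
\end{abstract}

\section*{Introduction}

The invariant measures of a topological dynamical system $(X,T)$ form a simplex $\M_T(X)$, and each extreme point of this simplex carries an ergodic system. We call $(Y,S)$ an \emph{isomorphic model} of $(X,T)$ if there is an affine homeomorphism $\pi:\M_T(X)\to\M_S(Y)$ such that $(X,\mu,T)$ and $(Y,\pi(\mu),S)$ are isomorphic for every ergodic $\mu$. By the Jewett--Krieger theorem, an aperiodic uniquely ergodic system has a Cantor minimal isomorphic model. Downarowicz \cite{D1} proved the same for all aperiodic zero-dimensional systems (see also \cite{KO}). His question, taken up in \cite{DJLQ}, is whether the dimension of the space matters at all: does every aperiodic system have a zero-dimensional isomorphic model?

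The answer is positive for systems with the small boundary property, because they have zero-dimensional isomorphic extensions. Downarowicz, Jin, Lusky and Qiao \cite{DJLQ} gave a positive answer when the ergodic measures form a countable union of compact zero-dimensional sets. As far as we know, the question has remained open even for minimal systems. We prove the following.
\begin{enumerate}
\item[($*$)] \emph{Every homeomorphism with the marker property, in particular every infinite minimal one, has a Cantor minimal isomorphic model.}
\end{enumerate}
Aperiodic systems without the marker property exist \cite{TTY}, and we do not settle the question for them.

The result is of interest mainly in positive mean dimension. There the small boundary property fails \cite{LW}, so the model cannot be an isomorphic extension \cite{G}. One can still code $X$ symbolically by adding independent noise at the boundaries. The law of the coded process is then continuous in $\mu$, but it is the law of $\mu$ times a Bernoulli shift. By Austin's weak Pinsker theorem \cite{A}, this does no harm if $\mu$ has infinite entropy. Our task is to remove the noise for all other measures without losing continuity.

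The approach shares a viewpoint with the paper of Downarowicz and Wi\k{e}cek \cite{DW}. They treat long blocks as measures, and show that outside a set of small upper Banach density every orbit consists of blocks which behave like ergodic measures. We do not use their theorem, but we also treat long blocks as measures. Orbits are cut into long blocks, with exceptional sets of small upper Banach density, and each block is recoded according to its own empirical statistics. Recoding hardly changes these statistics, which gives continuity uniformly in $\mu$. For an ergodic $\mu$, the blocks around a typical point eventually display the properties of $\mu$. This gives a dichotomy: either all the noise is removed, or almost every position is recoded only finitely often and $\mu$ has infinite entropy.

The paper has seven sections. Section~\ref{s1} collects the preliminaries. In section~\ref{s2} we construct separating sets which are null for all ergodic measures of finite entropy. Lindenstrauss \cite{L} obtained small boundaries when the mean dimension of the whole system is zero, whereas here the system is arbitrary. Section~\ref{s3} contains a lemma on simulating Gaussian noise, a finite version of the innovation process associated with F\"ollmer's drift \cite{F}. The code is built in section~\ref{s4}, and ($*$) is proved in section~\ref{s5}. Examples and remarks follow in sections~\ref{s6} and~\ref{s7}.

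\section{Towers and long blocks}\label{s1}

Throughout, $T$ is a homeomorphism of a compact metric space $X$ with the \emph{marker property}: for every $N$ there is an open set which meets every orbit and is disjoint from its first $N$ images. Infinite minimal systems and their extensions have this property. Logarithms are natural, and $\cl(r)=\min\{1,\max\{0,r\}\}$. A \emph{block} is a finite piece of an orbit. We identify it with an interval of integers when convenient.

\begin{definition}
The \emph{upper Banach density} of a bounded function $\varphi\ge0$ on $X$ (or of a set, via its indicator) is
\[
\dens(\varphi)=\lim_{L\to\infty}\ \sup_{x\in X}\ \frac1L\sum_{i<L}\varphi(T^ix).
\]
\end{definition}

This quantity is subadditive and bounds $\int\varphi\,d\mu$ for all invariant $\mu$. If $\dens(\varphi)<a$, then $\varphi$ has average less than $a$ on every sufficiently long block.

\begin{lemma}\label{tower}
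For all $H\in\N$ and $\eps>0$ there is a continuous $\beta:X\to[0,1]$ such that the sets $T^i\{\beta>0\}$, $0\le i<H$, are disjoint, and the complement of $\bigcup_{i<H}T^i\{\beta=1\}$ has upper Banach density less than $\eps$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{L} (see \cite[Section 5]{TTY}), for each $N$ there are a continuous $h:X\to\R$ and a set $E$, disjoint from its first $N$ images, such that $h(Tx)=h(x)+1$ off $E$. The set obtained there lies in a compact subset of a translate of the marker, so we may take it closed. Then a closed neighbourhood $E'$ of $E$ is also disjoint from its first $N$ images.

Take a large multiple $H'$ of $H$ and an irrational $P\in(H'+1,H'+2)$. Let $b:\R/P\Z\to[0,1]$ be continuous, supported in $(0,1)$, and equal to $1$ on most of this interval. Let $\chi:X\to[0,1]$ be continuous, with $\chi=0$ on $E$ and $\chi=1$ off $E'$. The function $\beta'=b(h)\prod_{|i|\le H'}\chi\circ T^i$ has the required disjointness for the height $H'$. The density estimate holds for large $N$, because the rotation by $1$ on $\R/P\Z$ is uniquely ergodic. Put $\beta=\sum_{j<H'/H}\beta'\circ T^{-jH}$.
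\end{proof}

We call $\beta$ a \emph{tower of height $H$ with error $\eps$}. A block $(y,\dots,T^{H-1}y)$ with $\beta(y)>0$ is a \emph{column} with \emph{base} $y$. It is \emph{full} if $\beta(y)=1$.

Suppose that $H=RL$ and that $u:X\to[0,1]$ is continuous. Put
\begin{equation}\label{front}
\alpha=\sum_{j<R}\cl(R\beta u-j)\circ T^{-jL},\qquad \lambda=\sum_{i<L}\alpha\circ T^{-i}.
\end{equation}
The blocks $(y,\dots,T^{L-1}y)$ with $\alpha(y)>0$ will be called \emph{sections}. They are disjoint, and they fill an initial part of each column. The continuous function $\lambda$ is constant on each section and vanishes off the sections. It equals $1$ on a full column whose base has $u=1$, and $0$ on a column whose base has $u=0$. A column contains at most one section on which $\lambda<1$, so $\dens\{0<\lambda<1\}\le1/R$.

\begin{lemma}\label{blocks}
Let $\mu$ be ergodic, let uniformly bounded Borel functions $\varphi_n$ converge to $\varphi$ almost everywhere, and let $L_n\to\infty$. Then for almost every $x$
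\[
\sum_{i\in J}\varphi_n(T^ix)=|J|\int\varphi\,d\mu+o(L_n),
\]
uniformly over the intervals $J\subset[-L_n,L_n]$.
\end{lemma}

\begin{proof}
Apply the ergodic theorem, for $T$ and $T^{-1}$, to $\varphi$ and to $\sup_{n\ge n_0}|\varphi_n-\varphi|$. Then let $n_0\to\infty$.
\end{proof}

We will quote two theorems.

\begin{theorem}\label{absorb}
An ergodic automorphism of infinite entropy is isomorphic to its product with any Bernoulli shift.
\end{theorem}

Indeed, by \cite[Theorem 1.1]{A} it is the product of a Bernoulli shift and a system of finite entropy, and all Bernoulli shifts of infinite entropy are isomorphic \cite{O}.

\begin{theorem}[\cite{D2}]\label{face}
Let $K$ be a closed face of the simplex of invariant measures of a zero-dimensional system, containing no periodic measures. Then there are a Cantor minimal system and an affine homeomorphism of $K$ onto its simplex of invariant measures under which corresponding ergodic measures are isomorphic.
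\end{theorem}

If the given system is invertible, the minimal one can be taken invertible, by passing to its natural extension.

\section{Boundaries which are null for measures of finite entropy}\label{s2}

\begin{definition}
A Borel set is \emph{thin} if it is null for every ergodic measure of finite entropy.
\end{definition}

Our thin sets will have the form $\{f=\Phi\}$. The function $\Phi$ reads a parameter from the fine digits of $f$ and expands it into a complicated pattern in the coarser digits. An orbit on which $f=\Phi$ holds with positive frequency is forced to display these patterns. We first prepare them.

We use universal codebooks, in the spirit of \cite{OW}.

\begin{lemma}\label{codebook}
Let $A$ be a finite set and $m\in\N$. There are sets $\mathcal C(L)\subset A^L$ with $|\mathcal C(L)|\le e^{(m+1)L}$ and the following property. Let $\mu$ be ergodic with entropy less than $m$, let $\kappa:X\to A$ be Borel, and let $\theta>0$. Then for almost every $x$ and every sufficiently long interval $I\ni0$, the word $(\kappa(T^ix))_{i\in I}$ differs from some member of $\mathcal C(|I|)$ in at most $\theta|I|$ places.
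\end{lemma}

\begin{proof}
Let $\mathcal C(L)$ consist of the words which, for some $k\le k(L)$, are concatenations of words from one set of at most $e^{mk}$ words of length $k$, apart from a prefix and a suffix shorter than $k$. The bound on the size holds if $k(L)\to\infty$ slowly enough. By the Shannon--McMillan theorem, for large $k$ such a set of $k$-words has measure greater than $1-\theta/2$. By the ergodic theorem, its members start at more than this fraction of the positions of $I$. Hence they do so within some residue class modulo $k$.
\end{proof}

Put $L_n=100^{n^2}$. For $n\ge 2$ we will choose continuous maps $g_n:[0,1]\to[0,1]^{L_n}$, with entries numbered from $0$.

For $m<N$, an \emph{$(m,N)$-nest} consists of families $\mathcal I_n$ $(m\le n<N)$ of disjoint intervals of length $L_n$ in $[0,L_N)$, such that each member of $\mathcal I_{n-1}$ lies in a member of $\mathcal I_n$. There are at most $\prod_{n<N}(L_n+1)^{L_N/L_n}\le e^{L_N}$ nests. A vector $\mathbf t\in[0,1]^{L_N}$ assigns \emph{values} to the intervals of a nest. A member of $\mathcal I_{N-1}$ starting at $i$ gets the value $\mathbf t(i)$. If $I\in\mathcal I_n$ has value $t$, then a member of $\mathcal I_{n-1}$ starting at offset $i$ inside $I$ gets the value $g_n(t)(i)$.

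We will also choose numbers $\zeta_m\in(0,1)$. Let $A_m$ be a finite $\zeta_m$-dense subset of $[0,1]$, and let $\mathcal C_m(L)$ be given by lemma~\ref{codebook} for $A_m$ and $m$. We say that $\mathbf t$ is \emph{$(m,\theta)$-bad} if there are an $(m,N)$-nest with $|\mathcal I_m|\ge\theta L_N/L_m$ and a word $c\in\mathcal C_m(L_N)$ such that the value of each $I\in\mathcal I_m$ is within $2\zeta_m$ of $c(\min I)$.

\begin{lemma}\label{patterns}
The maps $g_n$ and the numbers $\zeta_m$ can be chosen so that, for all $m<N$, no point in the image of $g_N$ is $(m,\frac12)$-bad.
\end{lemma}

\begin{proof}
Together with the $g_n$ we construct nonatomic probability measures $\nu_n$ on $[0,1]$ with $(g_n)_*\nu_n\le2\nu_{n-1}^{\otimes L_n}$. Let $\nu_1$ be Lebesgue measure. Once $\nu_m$ is known, choose $\zeta_m$ so that closed intervals of length $4\zeta_m$ have $\nu_m$-measure at most $e^{-3(m+4)L_m}$.

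Suppose the choices have been made below $N$. Write $L=L_N$ and $P=\nu_{N-1}^{\otimes L}$. For a fixed nest, the $P$-law of the values on $\mathcal I_m$ is at most $2^L\nu_m^{\otimes\mathcal I_m}$, since each interval of a higher level costs a factor $2$. So the $(m,\frac13)$-bad vectors have $P$-measure at most
\[
e^{L}\,e^{(m+1)L}\,2^L\,e^{-(m+4)L}\le e^{-L}.
\]

Let $\mathcal G$ be the open set of vectors which are not $(m,\frac12)$-bad for any $m<N$. If a segment parallel to the $i$th axis contains an $(m,\frac12)$-bad point, then its ends are $(m,\frac13)$-bad: delete from the nest the member of $\mathcal I_{N-1}$ starting at $i$, with its contents. Join two independent $P$-random vectors by changing one entry at a time. Each of the $L+1$ vertices of this path has law $P$. So the path lies in $\mathcal G$ with probability at least $1-(L+1)Ne^{-L}>\frac12$.

It follows that some component of $\mathcal G$ has measure greater than $\frac12$. It contains a connected finite union $K$ of closed cubes with $P(K)>\frac12$. By the Hahn--Mazurkiewicz theorem there is a continuous surjection $g_N:[0,1]\to K$. Let $\nu_N$ be the image of $P(\,\cdot\mid K)$ under a Borel right inverse of $g_N$.
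\end{proof}

\begin{theorem}\label{thin}
For every continuous $f:X\to\R$ and every $\eps>0$ there is a continuous $\Phi:X\to[0,\eps]$ such that $\{f=\Phi\}$ is thin.
\end{theorem}

\begin{proof}
Choose $0<\Delta_n\le\zeta_n$ such that $|t-t'|\le2\Delta_{n+1}$ implies $\|g_{n+1}(t)-g_{n+1}(t')\|_\infty\le\Delta_n$. Choose $r_n>0$ with $\sum r_n\le\eps$, $2r_{n+1}\le r_n$ and $\sum_{l>n}r_l\le\Delta_nr_n$. Let $\beta_n$ be a tower of height $L_n$ with error $2^{-n}$. We speak of its columns as $n$-columns.

We define continuous functions $\varphi_n:X\to[0,1]$ recursively. Given $\Phi_n=\sum_{l<n}r_l\varphi_l$, put
\[
e_n=\frac{f-\Phi_n}{r_{n+1}},\qquad
\omega_n=\cl\Bigl(2-\frac{|f-\Phi_n|}{r_n}\Bigr)\sum_{L_n/2\le i<L_n}\beta_n\circ T^{-i},
\]
\[
\hat t_{n+1}(y)=\int_0^1\cl\biggl(3\,\frac{\sum_{i<L_{n+1}/2}\omega_n(T^iy)\,\mathbf 1[e_n(T^iy)>s]}{1+\sum_{i<L_{n+1}/2}\omega_n(T^iy)}-1\biggr)ds,
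\]
\[
t_n=\sum_{i<L_{n+1}}\bigl(\beta_{n+1}\cdot g_{n+1}(\hat t_{n+1})(i)\bigr)\circ T^{-i},\qquad
\varphi_n=\sum_{i<L_n/2}(\beta_nt_n)\circ T^{-i}.
\]
The function $\hat t_{n+1}$, a kind of weighted median, is continuous by dominated convergence. Let $\Phi=\sum r_n\varphi_n$ and $S=\{f=\Phi\}$. Suppose that $\mu(S)>0$ for an ergodic $\mu$ of finite entropy.

Call a full $n$-column with base $y$ \emph{faithful} if $|\hat t_n(y)-t_n(y)|\le\Delta_n$. We claim that almost every $x$ lies in a faithful $n$-column for all large $n$.

Consider a full $(n+1)$-column with base $y$. On its first half, $\varphi_{n+1}=t_{n+1}(y)$. Let $x'\in S$ be a point of this half which lies in the second half of an $n$-column. Then $\varphi_n(x')=0$, so $|e_n(x')-t_{n+1}(y)|\le\Delta_{n+1}$. If that $n$-column is full, then also $\omega_n(x')=1$. Let $W$ and $W'$ be the sums of $\omega_n$ over the points of the first half lying in $S$ and outside $S$, respectively. If $W\ge2(W'+1)$, the integrand above equals $1$ for $s<t_{n+1}(y)-\Delta_{n+1}$ and $0$ for $s>t_{n+1}(y)+\Delta_{n+1}$. The column is then faithful.

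Now take the $(n+1)$-column containing a typical point. Off $S$ the functions $\omega_n$ eventually vanish, so $W'=o(L_{n+1})$ by lemma~\ref{blocks}. By the same lemma, almost every point lies, for large $n$, in a full $n$-column whose second half visits $S$ with frequency at least $\mu(S)/2$. A further application of the lemma shows that such columns cover all but $o(L_{n+1})$ points of our $(n+1)$-column. Thus $W\ge\mu(S)L_{n+1}/16$ for large $n$, and the claim follows.

Since $\sum L_n/L_{n+1}<\infty$, the $n$-column of a typical point eventually lies in its $(n+1)$-column. Choose $m>h(\mu)$ such that, on a set $E$ of measure greater than $0.7$, the $n$-columns are faithful and nested for all $n\ge m$. Let $\kappa(x)\in A_m$ be a point nearest to $t_m(x)$. Take a typical $x\in E$, a large $N$, and the $N$-column of $x$, with base $y$. At least $0.7L_N$ of its points belong to $E$. Its $\kappa$-name differs from some $c\in\mathcal C_m(L_N)$ in at most $0.1L_N/L_m$ places.

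The columns of levels $m,\dots,N-1$ through these points of $E$ form a nest. Discard the $m$-columns at whose bases $\kappa$ and $c$ differ. At least $0.6L_N/L_m$ of them remain. Assign values to the nest by the vector $g_N(t_N(y))$. By faithfulness and downward induction, the value of each $n$-column is within $\Delta_n$ of $t_n$ at its base. For $n=m$ this shows that $g_N(t_N(y))$ is $(m,\frac12)$-bad, contrary to lemma~\ref{patterns}.
\end{proof}

Applying the theorem to a Urysohn function minus $\frac12$, we see that disjoint closed sets are separated by thin closed sets. We will need it in the following form.

\begin{definition}
A \emph{plan} of mesh $\rho=2^{-r}$, $r\ge0$, is a sequence $(z_t,\ell_t)_{t\ge t_0}$ of pairs of continuous functions $X\to[0,1]$ such that $z_t(x)\in\rho\Z$ whenever $\ell_t(x)<1$, and $\ell_t$ is nonincreasing in $t$ and tends to $0$ off a thin set.
\end{definition}

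\begin{lemma}\label{stair}
For every continuous $f:X\to[0,1]$ and every $\rho=2^{-r}$ there is a plan of mesh $\rho$ with $|z_t-f|\le\rho$ and the following property. Where $f$ is within $\rho/3$ of a multiple of $\rho$, all $z_t$ are equal to that multiple and all $\ell_t$ vanish.
\end{lemma}

\begin{proof}
For $0\le j<1/\rho$ choose $0\le\Phi_j\le\frac1{12}$ such that $h_j=f/\rho-j-\frac12-\Phi_j$ has a thin zero set. For $t\ge1$ put $z_t=\rho\sum_j\cl(\frac12+100th_j)$ and $\ell_t=\max_j\cl(2-100t|h_j|)$.
\end{proof}

We call this plan the \emph{$\rho$-staircase} of $f$.

\section{Gaussian noise from a fixed pattern}\label{s3}

In the next lemma, $w$ plays the role of a deterministic pattern, and $v$ of data which may be correlated with it. We extract from the pair an almost Gaussian vector almost independent of $v$. This vector hardly changes when $v$ is replaced by a similar $v'$.

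\begin{lemma}\label{gauss}
Let $\V$ be a finite set, $q\ge0$ an integer, and $K,\eps>0$. There are a finite set $\W$ and maps $G_p:\W\times\V\to\R^q$, depending continuously on $p\in[0,1]^{\W\times\V}$, with the following properties. Let $w$ be uniform on $\W$, and let both $(w,v)$ and $(w,v')$ have law $p$. Then:
\begin{enumerate}[(a)]
\item $|\E h(v,G_p(w,v))-\E h(v,g)|\le\eps$, where $g$ is a standard Gaussian vector independent of $v$, for every $h$ such that all $h(v,\cdot)$ are bounded by $K$ together with their partial derivatives up to order three;
\item $\E|G_p(w,v)-G_p(w,v')|^2\le4H(v'|v)+4H(v|v')+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\W=\{-1,1\}^{Jq}$, with $J$ large. Order the bits $w_t$, and assign $J$ of them to each coordinate of $\R^q$. First suppose that $p$ is positive. Put $b_t^v=\E(w_t\mid v,w_{<t})$. Let each coordinate of $G_p$ be the sum of $J^{-1/2}(w_t-b^v_t)$ over the bits assigned to it. Define $b_t^{v,v'}$ likewise, conditioning on both $v$ and $v'$. Pinsker's inequality and the chain rule give
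\[
\sum_t\E(b_t^v)^2\le2I(w;v)\le2\log|\V|,\qquad
\sum_t\E(b_t^{v,v'}-b_t^v)^2\le2I(w;v'|v)\le2H(v'|v).
\]
By the Cauchy--Schwarz inequality, $|G_p(w,v)-G_p(w,v')|^2\le\sum_t(b_t^v-b_t^{v'})^2$. Inserting $b_t^{v,v'}$, we get (b) with no error term.

The summands of $G_p$ are martingale differences given $v$, with conditional variances $(1-(b_t^v)^2)/J$. Following Lindeberg, replace them one at a time, from the last to the first, by independent Gaussians of variance $1/J$. By Taylor's formula, the total error in (a) is at most $K\log|\V|/J+2KqJ^{-1/2}$. Fix $J$ making this less than $\eps/2$.

For a general $p$, use the map just defined for $(1-\theta)p+\theta\cdot(\text{uniform})$, and mix the law of $(w,v,v')$ with the uniform law in the same proportion. The maps are uniformly bounded, so (a) and (b) hold if $\theta$ is small enough, uniformly in the law. The dependence on $p$ is now continuous. Extend it to the whole cube by Tietze's theorem.
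\end{proof}

\section{Construction of the code}\label{s4}

The letter $C$ denotes absolute constants, and $\|\cdot\|$ is the maximum norm.

\subsection{Noise and tests}
Let $\gamma$ be the standard Gaussian product measure on $\Omega=\R^{\N\times\Z}$. For $Z\in\Omega$, the sequence $(Z_i^m)_{i\in\Z}$ is the $m$th \emph{source}. Let $U^m_i\in(0,1)$ be the normal distribution function evaluated at $Z_i^m$. Let $\tau$ be the product of $T$ and the shift on $X\times\Omega$.

A \emph{comparison} is the indicator of a set $\{U_i^m\le c(x)\}$, where the \emph{threshold} $c$ is continuous. A \emph{test} is an element $\varphi$ of the algebra generated by the comparisons and $C(X)$. Then $\bar\varphi(x)=\int\varphi(x,Z)\,d\gamma$ is continuous. Each $\varphi(x,\cdot)$ is bounded, continuous almost everywhere, and depends on finitely many entries.

Given a continuous map $P$ from $X$ to the probability vectors on a finite ordered set, we \emph{sample $P$ at site $i$ with source $m$} by taking the first symbol whose cumulative probability under $P(T^ix)$ is at least $U_i^m$. To \emph{round} a vector at mesh $\sigma$ is to replace its entries independently by one of the two nearest multiples of $\sigma$, preserving the mean.

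\subsection{Coordinates}
The construction keeps a growing list of \emph{coordinates}, numbered $c=1,2,\dots$ in order of creation. They record the information about $x$ which later recodings must respect. Each has a plan, which is revised at every step. The pair planned for time $n$ becomes final in step $n$, and is denoted by $(z_n^c,\ell_n^c)$. We write $z_n=(z_n^c)_c$.

A coordinate is \emph{main}, \emph{auxiliary}, or a \emph{mask} attached to a main coordinate. For a main $c$, let $\chi_n^c=\cl(3\sum\xi)$, where $\xi$ runs over the defining functions of its masks created in steps $\le n$. Put $\tilde\ell_n^c=\chi_n^c\ell_n^c$ for main coordinates, and $\tilde\ell_n^c=\ell_n^c$ for the others. We will maintain the inequality
\begin{equation}\label{allow}
\dens(\tilde\ell_n^c)<4^{-c}.
\end{equation}

For a vector indexed by coordinates, let $\Pi_n$ retain the entries created in steps $\le n$, and replace each main entry by its minimum with the largest retained entry of its masks. The map $\Pi_n$ is $1$-Lipschitz, and $\Pi_m\Pi_n=\Pi_m$ for $m\le n$.

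Finally, fix continuous functions $f_n:X\to[0,1]$ which separate points, each of them occurring infinitely often in the sequence.

\subsection{The inductive step}
At the beginning of step $n$ we have numbers $\eps_n,\rho_{n-1},D_{n-1}$, a finite set $\mathcal T_n$ of tests involving only the sources $m<n$, and a finite-valued \emph{output} $O^{n-1}$ determined by finitely many comparisons with these sources. We start with $\eps_1=\rho_0=\frac14$, $D_0=1$, no tests and a trivial output. All towers used in step $n$ have error less than $\eps_n$ and height at least $n$.

\smallskip
\emph{Part 1: a main coordinate and masks.} Create a main coordinate whose plan is the $2^{-n}$-staircase of $f_n$. For each main coordinate $c$ take a tower, and let $\xi$ be the function $\lambda$ of \eqref{front} for $L=1$ and
\[
u=\cl\bigl(2-4^{c+1}\cdot(\text{average of $\ell_n^c$ over the column})\bigr).
\]
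Create a mask of $c$ with defining function $\xi$, whose plan is the $1$-staircase of $\xi$.

If the tower is high enough, \eqref{allow} holds for the mask. If also its error is small enough, \eqref{allow} is preserved for $c$. Indeed, on each column either $\chi^c$ does not change, or $\ell_n^c$ has average less than $4^{-c}/2$.

\smallskip
\emph{Part 2: parameters.} The following choices are made in the order listed. The proof of lemma~\ref{onestep} shows how large or how fine each must be.
\begin{enumerate}[(i)]
\item Take a power of two $\sigma_n\le\rho_{n-1}/10$ which divides the meshes of all plans. Let $\hat z=\Pi_nz_n$, with the coordinates existing now.
\item Take a large $k$. Let $\Lambda_y$ be the law of the word obtained by rounding $\hat z(T^iy)$, $0\le i<k$, independently at mesh $\sigma_n$. Let $\V$ be the finite set of all words which can occur. A point $e\in X$ \emph{fits} $v\in\V$ if $\|\hat z(T^ie)-v_i\|\le2\sigma_n$ for all $i<k$.
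\item Take a fine partition of unity $(\psi_e)_{e\in E}$, with $E\subset X$ finite and $e\in\operatorname{supp}\psi_e$, such that $e$ fits $v$ whenever $\psi_e(y)\Lambda_y(v)>0$.
\item Apply lemma~\ref{gauss} with $q=(n-1)k$, a large $K$ and a small error. Index the coordinates of $G_p$ by pairs $(m,i)$ with $m<n$ and $0\le i<k$. Let $B_n\ge1$ bound them all.
\item Take a large number $Q$ of \emph{seeds} and a small dyadic \emph{header mesh}, less than $0.1$. For $\hat{\mathsf q}\in[0,1]^{E\times\V}$ fix a map $e_{\hat{\mathsf q}}:\V\times\{1,\dots,Q\}\to E$ whose values fit $v$, and which, for a uniform seed, chooses among the fitting points with probabilities approximately proportional to $\hat{\mathsf q}(\cdot,v)$. If these weights all vanish, any fitting point is used.
\end{enumerate}

\smallskip
\emph{Part 3: sections.} Take a large multiple $L_n\ge 1/\eps_n$ of $k|\W|$ such that each $\tilde\ell^c_n$ has average less than $4^{-c}$ on all blocks of length $L_n$. Take a large $R\ge1/\eps_n$ and a tower of height $RL_n$. Define $\alpha_n$ and $\lambda_n$ by \eqref{front}, with $L=L_n$ and
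\begin{equation}\label{trigger}
u=\cl\Bigl(n\cdot\text{average over the column of }\bigl(e^{-\sum_{l<n}\lambda_l}-\textstyle\sum_c2^{-c}\ell_n^c\bigr)\Bigr).
\end{equation}

Divide the section starting at $y$ into \emph{windows} of length $k$, starting at $y_j=T^{jk}y$. Let $w_j$ run periodically through $\W$. With $\operatorname{av}$ denoting averages over the windows or over the section, put
\[
\mathsf p_y(w,v)=\operatorname{av}_j\mathbf 1[w_j=w]\Lambda_{y_j}(v),\qquad
\mathsf q_y(e,v)=\operatorname{av}_j\psi_e(y_j)\Lambda_{y_j}(v),
\]
\[
d(y)=\sum_c\bigl(\operatorname{av}\tilde\ell_n^c\bigr)^{1/2},\qquad
a^m(y)=\cl\Bigl(n\bigl(\eps_{m+1}\operatorname{av}e^{-\sum_{m<l<n}a_l^m}-d(y)\bigr)\Bigr)\quad(m<n).
\]
On this section define $d_n=d(y)$ and $a_n^m=\lambda_na^m(y)$. Off the sections set both to $0$. The functions $a^m_n$ are continuous. Since $a^m_n$ is constant on sections, every invariant $\mu$ satisfies
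\begin{equation}\label{budget}
\sum_{n>m}\int a_n^md_n\,d\mu\le\eps_{m+1}\sum_{n>m}\int a_n^me^{-\sum_{m<l<n}a_l^m}d\mu\le2\eps_{m+1}.
\end{equation}

The \emph{header} at $y$ consists of the \emph{flag} $\alpha_n(y)$ and the vector $\cl(2\alpha_n(y))\cdot\bigl((a^m(y))_m,\mathsf p_y,\mathsf q_y\bigr)$. It is continuous on $X$ and vanishes except at the starts of sections. Create auxiliary coordinates whose values at time $n$ are $\lambda_n$ and the entries of the header. Their number does not depend on $L_n$ or $R$.

\smallskip
\emph{Part 4: recoding.} Let $P_n(x)$ be the law of the following random symbol. With probability $1-\cl(10\lambda_n(x)-7)$ it is blank. Otherwise it consists of three independent parts: $\hat z(x)$ rounded at mesh $\sigma_n$, the header rounded at the header mesh, and a uniform seed. Thus $P_n=\mathcal P_n(\Pi_nz_n)$ for a Lipschitz map $\mathcal P_n$.

Given $s=(x,Z)$, sample $P_n$ at all sites with source $n$. A section is \emph{active} if the flag sampled at its start exceeds $0.9$. Then $\lambda_n>0.8$ on it, so it contains no blanks. If site $0$ lies in an active section, the \emph{instruction} $\iota_n(s)$ consists of its position in the section and all symbols sampled on the section. Otherwise the instruction is empty. It is determined by comparisons at the sites $|i|<L_n$.

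We define $\theta_n:X\times\Omega\to X\times\Omega$. If $\iota_n(s)$ is empty, let $\theta_n(s)=s$. Otherwise let $\hat a^m,\hat{\mathsf p},\hat{\mathsf q}$ be the sampled header. Suppose that site $0$ is at position $i_0$ of the $j$th window, and let $v_j$ be the word sampled on this window. Let $e$ be the value of $e_{\hat{\mathsf q}}$ at $v_j$ and the first seed of the window. Then $\theta_n$ replaces $x$ by $T^{i_0}e$. For $m<n$ and $0\le i<k$, it replaces $Z^m_{i-i_0}$ by
\begin{equation}\label{mix}
\sqrt{\hat a^m}\;G_{\hat{\mathsf p}}(w_j,v_j)_{m,i}+\sqrt{1-\hat a^m}\;Z^m_{i-i_0}.
\end{equation}
All other entries of $Z$ are unchanged.

Let $A_n^m(s)$ be the first summand of \eqref{mix} for $i=i_0$. For the empty instruction put $A_n^m=0$ and $\hat a^m=0$. There are finitely many instructions, and on each of them $\theta_n$ is either the identity, or constant in $x$ and entrywise affine in $Z$. Hence the composition of a test with $\theta_n$ is a test.

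Let $H_n$ be the set of those $s$ for which $[-D_{n-1},D_{n-1}]$ either lies in one window of an active section or meets no active section. On $H_n$ we have $\theta_n\tau^i=\tau^i\theta_n$ for $|i|\le D_{n-1}$.

\smallskip
\emph{Part 5: output and constants.} Take a partition of unity on $X$ with supports of diameter less than $1/n$, and mark a \emph{centre} in each support. Let $o_n(s)$ consist of a sample of this partition at site $0$ with source $n$, and of the numbers $\lceil2^nU_0^m\rceil$, $m\le n$. Put $O^n(s)=(O^{n-1}(\theta_ns),o_n(s))$. We write $O^n_{\le M}$ for the first $M$ components.

Fix finitely many comparisons which determine $O^n$ and $\iota_n$, using for $\iota_n$ the cumulative probabilities of $P_n$. Let $D_n\ge\max\{n,L_n,D_{n-1}\}$ bound their sites. Call $s$ \emph{$n$-stable} if each of these comparisons has the same outcome with the thresholds $c\pm\eta_n$ as with $c$. Put $\kappa_n=\eps_n/B_n^2$, and choose $\eta_n\in(0,1)$ such that for every $x$ the unstable $Z$ have measure at most $\kappa_n$.

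Choose $\eps_{n+1}\le(c_0\kappa_n\eta_n/D_n)^2$, where $c_0$ is a small absolute constant. Choose a power of two $\rho_n\le\sigma_n$ so small that a change of at most $5\rho_n$ in the argument of $\mathcal P_n$ changes the cumulative probabilities by at most $\eta_n/4$.

Let $\mathcal T_{n+1}$ consist of the following tests:
\begin{itemize}
\item $\varphi\circ\theta_n$ for $\varphi\in\mathcal T_n$;
\item the indicators of $H_n$, of the $n$-stable set, of $\{\max_{m\le n}|Z_0^m|>\eps_n^{-1/2}\}$, and of the sets $\{|Z_i^m|>K\}$ for integers $m,|i|,K\le n$;
\item the indicators of the level sets of $(O^n\circ\tau^i)_{|i|\le n}$;
\item $(A_n^m-\bar A_n^m)^2$ for $m<n$;
\item $(x,Z)\mapsto\gamma\{Z':O^n_{\le M}(x,Z')\ne O^n_{\le M}(x,Z)\}$ for $M\le n$.
\end{itemize}

\smallskip
\emph{Part 6: revising the plans.} The coordinates created in part 3 receive, for times $t>n$, the $\rho_n$-staircases of their values. For every other coordinate, let $(z_t',\ell_t')$ be the $\rho_n$-staircase of $z_n^c$. Let $(\lambda_t^*,\ell_t^*)$ be the $1$-staircase of $\lambda_n$. For $t>n$ replace the planned pair $(z_t,\ell_t)$ by
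\[
\Bigl(\lambda_t^*z_t'+(1-\lambda_t^*)z_t,\ \max\{\ell_t,\ \ell_t^*,\ \cl(3\lambda_n)\ell_t'\}\Bigr).
\]
This is a plan of mesh $\rho_n$. If $\ell'_t(x)>0$, then $z_n^c(x)\notin\rho_n\Z$, so $\ell_n^c(x)=1$. Therefore
\begin{equation}\label{mono}
\ell_{n+1}^c\le\max\{\ell_n^c,\ \mathbf 1_{\{0<\lambda_n<1\}}\}.
\end{equation}
For the coordinates of part 3, $\ell^c_{n+1}$ vanishes off a set of density at most $\max\{1/L_n,1/R\}$. So \eqref{allow} is maintained if $L_n$ and $R$ were chosen large enough. This ends step $n$.

\subsection{Properties of the construction}
A revision replaces planned values by convex combinations of old planned values and numbers within $\rho_n$ of one of them. The following facts are now immediate.
\begin{enumerate}[(P1)]
\item If $\lambda_n(x)\ge\frac23$, or if $c$ was created in part 3 of step $n$, then $|z_t^c(x)-z_n^c(x)|\le2\rho_n$ for all $t>n$.
\item All values of the main coordinate created in step $n$ are within $2^{1-n}$ of $f_n$.
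\item A mask is $0$ at all times where $\xi\le\frac13$, and $1$ at all times where $\xi=1$.
\item Off a thin set, if $\lambda_n(x)=0$ for all large $n$, then $\ell_n^c(x)\to0$ for every $c$.
\end{enumerate}

\begin{lemma}\label{onestep}
The choices in step $n$ can be made so that, for every $\mu\in\M_T(X)$:
\begin{enumerate}[(a)]
\item $\bigl|\int(\varphi\circ\theta_n-\varphi)\,d(\mu\times\gamma)\bigr|\le\eps_n$ for $\varphi\in\mathcal T_n$;
\item $\int(A_n^m-\bar A_n^m)^2\,d(\mu\times\gamma)\le24\int a_n^md_n\,d\mu+\eps_n$ for $m<n$;
\item $(\mu\times\gamma)(H_n)\ge1-\eps_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) holds for large $k$.

For (a), fix a section with start $y$, and condition on a sampled header which makes it active. This does not affect the words $v_j$, the seeds or the sources $m<n$. It suffices to show that the expected averages of $\varphi\circ\theta_n$ and $\varphi$ over the section differ by at most $\eps_n$.

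Let $\varphi$ involve only the sites in $[-r,r]$. Put $F=\frac1k\sum_{r\le i<k-r}\varphi\circ\tau^i$, and let $j$ be a uniformly random window. Up to an error $O(r\sup|\varphi|/k)$, the two averages are
\[
\E F\bigl(e,\sqrt{\hat a}\,G_{\hat{\mathsf p}}(w_j,v_j)+\sqrt{1-\hat a}\,Z\bigr)\qquad\text{and}\qquad\E\bar F(y_j).
\]
The pair $(w_j,v_j)$ has law $\mathsf p_y$. Given $v_j$, the point $e$ is independent of $w_j$.

Each of the finitely many functions $F(e,\cdot)$ lies between two bounded smooth functions with bounded derivatives and almost equal Gaussian integrals. Integrating these over $Z$ and the seed gives functions $h(v,g)$ as in lemma~\ref{gauss}(a), with $K$ independent of $\hat a$. For a fine header mesh, $G_{\hat{\mathsf p}}$ is uniformly close to $G_{\mathsf p_y}$. Also, $\sqrt{\hat a}\,g+\sqrt{1-\hat a}\,Z$ is standard Gaussian if $g$ is. So the first expression is close to $\E\bar F(e)$.

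By choice (v), the law of $e$ is close to the first marginal of $\mathsf q_y$. By choice (iii), $\E\bar F(e)$ is then close to $\E\bar F(y_j)$. All errors are uniform in $y$ and $L_n$. This proves (a).

For (b), the sections with $\lambda_n<1$ contribute at most $B_n^2/R$. On the other sections, $A_n^m$ is uniformly close to the appropriate entry of $\sqrt{a^m(y)}\,G_{\mathsf p_y}(w_j,v_j)$. Let $v_j'$ be a second, independent rounding of the $j$th window.

The two roundings of a non-main entry $c$ differ with probability at most $\ell_n^c$. For a main entry, by (P3), they differ with probability at most $\tilde\ell_n^c$ plus the sum of $\ell_n$ over its masks. The difference takes three values, and if it is nonzero with probability $p$, its entropy is at most $3\sqrt p$. By subadditivity of entropy and concavity of the square root,
\[
H(v_j'|v_j)=H(v_j|v_j')\le6k\,d(y).
\]
A variance is half the mean square difference of two independent copies. So by lemma~\ref{gauss}(b), the average over the section of the variances of the entries $(m,i)$ is at most $24d(y)$ plus an arbitrarily small error. Integrating gives (b).
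\end{proof}

Fix $\mu\in\M_T(X)$ and $N$, and give $s=(x,Z)$ the law $\PP=\mu\times\gamma$. The \emph{chain} of $s$ is defined by
\[
s_N=s,\qquad s_{n-1}=\theta_n(s_n),\qquad s_n=(x_n,Z(n)).
\]
Thus $O^N(s)=(o_n(s_n))_{n\le N}$. By lemma~\ref{onestep}(a), applied to the successive compositions,
\begin{equation}\label{law}
|\E\varphi(s_n)-\E\varphi(s)|\le2\eps_{n+1}\qquad(\varphi\in\mathcal T_{n+1},\ n\le N).
\end{equation}

Let $\mathcal E_M$ be the event that, for all $n\in(M,N]$, the point $s_n$ is $n$-stable and lies in $H_n$, $\max_{m\le n}|Z^m_0(n)|\le\eps_n^{-1/2}$, and $\lambda_n(x)\in\{0,1\}$. Then
\begin{equation}\label{typical}
\PP(\mathcal E_M)\ge1-C\eps_{M+1}.
\end{equation}
On $\mathcal E_M$, for $|i|\le D_M$, the chain of $\tau^is$ passes through $\tau^is_n$ at every level $n\ge M$.

\begin{lemma}\label{protect}
Let $m\le l\le N$.
\begin{enumerate}[(a)]
\item Either $x_l=x$, or $\|\Pi_mz_t(x_l)-\Pi_mz_{t'}(x)\|\le\rho_m$ for some $t,t'>m$.
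\item On $\mathcal E_l$, the thresholds which determine $\iota_m$ differ at $x_l$ and at $x$ by at most $\eta_m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_1<\dots<n_r$ be the levels in $(l,N]$ with nonempty instructions. At such a level $n$, the new point fits the sampled word, so $\|\Pi_mz_n(x_{n-1})-\Pi_mz_n(x_n)\|\le3\sigma_n$. Moreover $\lambda_n(x_n)>0.8$, so by (P1) we may replace the time $n$ at $x_n$ by any later time, at the cost of $2\rho_n$. Since $\sum_{n>m}5\sigma_n\le\rho_m$, we obtain (a) with $t=n_1$ and $t'=n_r$.

For (b), let $x'\in X$ and $t>m$. If $\lambda_m(x')\ge\frac23$, then $\|\Pi_mz_t(x')-\Pi_mz_m(x')\|\le2\rho_m$ by (P1). Otherwise the coordinate recording $\lambda_m$ stays below $0.7$, and $\mathcal P_m$ gives the blank symbol for both vectors. Combine this with (a), applied to the chains of $\tau^is$ for $|i|<L_m$.
\end{proof}

Let $\mathcal K$ be the product of the ranges of all $o_n$, a compact zero-dimensional space. Completing $O^N$ by fixed symbols, let $\pi_N(\mu)$ be the law of $(O^N(\tau^is))_{i\in\Z}$. It is a shift-invariant measure on $\mathcal K^\Z$.

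\begin{lemma}\label{cont}
The maps $\pi_N$ converge uniformly on $\M_T(X)$ to a continuous affine map $\pi$.
\end{lemma}

\begin{proof}
Each $\pi_N$ is affine, and it is continuous because the indicators of cylinders pull back to tests. Consider a cylinder involving the first $n$ components at the sites $|i|\le n$. By \eqref{law} and \eqref{typical}, its measures under $\pi_N(\mu)$ and $\pi_n(\mu)$ differ by at most $C\eps_{n+1}$, for all $N\ge n$ and all $\mu$.
\end{proof}

\section{The isomorphic model}\label{s5}

We now fix an ergodic measure $\mu$.

\begin{lemma}\label{dich}
One of the following holds.
\begin{enumerate}[(I)]
\item Almost everywhere, $\lambda_n=1$ infinitely often, $\ell_n^c\to0$ for all $c$, and $\sum_na_n^m=\infty$ for all $m$.
\item Almost everywhere, $\lambda_n=0$ for all large $n$, and $\mu$ has infinite entropy.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, for almost every $x$ and all large $n$, the point $x$ lies in full columns of the towers of step $n$, and $\lambda_n(x)\in\{0,1\}$. By \eqref{mono}, each $\ell_n^c$ converges almost everywhere, to a limit $\ell^c$. By lemma~\ref{blocks}, the average in \eqref{trigger} over the column of $x$ converges to $r-b$, where
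\[
r=\int e^{-\sum_n\lambda_n}\,d\mu,\qquad b=\sum_c2^{-c}\int\ell^c\,d\mu.
\]
Since $\mu\{\lambda_n\circ T\ne\lambda_n\}\le2/L_n$, the set $\{\sum\lambda_n=\infty\}$ is invariant modulo null sets.

Suppose this set is null. Then $r>0$. If $b=0$, then \eqref{trigger} gives $\lambda_n=1$ for all large $n$, a contradiction. So $b>0$, and by (P4) the entropy of $\mu$ is infinite. This is case (II).

Suppose it has full measure. Then $r=0$. As $\lambda_n(x)>0$ infinitely often, \eqref{trigger} forces $b=0$. By lemma~\ref{blocks}, each summand of $d_n(x)$ tends to $0$. The $c$th summand is at most $2^{-c}$, so $d_n(x)\to0$. If $\sum_na_n^m$ were finite on a set of positive measure, the average in the definition of $a^m(y)$ would tend to a positive constant. Then $a_n^m=\lambda_n$ for all large $n$ almost everywhere, contradicting $\sum\lambda_n=\infty$. This is case (I).
\end{proof}

The next lemma says that the errors made in the successive replacements of one source add up like independent variables. We write $\iota_n(x,W)$ for the instruction obtained from $x$ when the $n$th source is the sequence $W$.

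\begin{lemma}\label{predict}
In case (I), for $n\le N$ there are Borel maps $\Psi_N^n:X\to\R^\Z$ such that, for each fixed $n$,
\[
\limsup_{N\to\infty}\PP\bigl(\iota_n(s_n)\ne\iota_n(x,\Psi_N^n(x))\bigr)\le4\kappa_n.
\]
\end{lemma}

\begin{proof}
Fix $N$. For $m<n\le N+1$ put $c_n^m(x)=\prod_{m<l<n}(1-a_l^m(x))^{1/2}$. By downward induction on $m$ we define
\[
\phi^m(x)=\sum_{m<n\le N}c_n^m(x)\,\E(A_n^{m\circ}\mid x),\qquad
W_i^m=\phi^m(T^ix)+c_{N+1}^m(T^ix)Z_i^m,\qquad
\iota_m^\circ=\iota_m(x,W^m).
\]
Here $A_n^{m\circ}$ is the value of $A_n^m$ for the instruction $\iota_n^\circ$. This instruction depends only on $x$ and the $n$th source. So, given $x$, the instructions $\iota_n^\circ$ are independent.

We claim that, outside an event of probability $4\kappa_m$, the event $\mathcal E_m$ holds, $s_m$ is $m$-stable, and
\begin{equation}\label{close}
|Z_i^m(m)-W_i^m|\le\eta_m/4\qquad(|i|<L_m).
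\end{equation}
By lemma~\ref{protect}(b), these conditions imply $\iota_m(s_m)=\iota_m^\circ$. Assume the claim for all $n\in(m,N]$.

Outside the exceptional event of level $n$ we have $A_n^{m\circ}=A_n^m(s_n)$. There we also have $|\bar A_n^m(x_n)-\bar A_n^m(x)|\le2B_n\kappa_n$, because for an $n$-stable $(x,Z')$ the instructions at $(x,Z')$ and $(x_n,Z')$ agree. Using $B_n^2\kappa_n=\eps_n$, \eqref{law} and lemma~\ref{onestep}(b), we get
\begin{align*}
\E\Var(A_n^{m\circ}\mid x)&\le\E\bigl(A_n^{m\circ}-\bar A_n^m(x)\bigr)^2
\le\E(A_n^m-\bar A_n^m)^2(s_n)+C\eps_n\\
&\le24\int a_n^md_n\,d\mu+C\eps_n.
\end{align*}
By conditional independence and \eqref{budget}, the variable
\[
\Xi=\sum_{m<n\le N}c_n^m\bigl(A_n^{m\circ}-\E(A_n^{m\circ}\mid x)\bigr)
\]
satisfies $\E\Xi^2\le C\eps_{m+1}$.

With probability at least $1-C\eps_{m+1}$, the event $\mathcal E_m$ holds and $\iota_n(s_n)=\iota_n^\circ$ for all $n>m$. Then the sampled weight $\hat a^m$ of level $n$ is a rounding of $a_n^m(x)$. We may assume the header mesh is so fine that $\sqrt{1-\hat a^m}$ and $\sqrt{1-a_n^m(x)}$ differ by at most $\eps_n$. Now \eqref{mix} gives
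\[
\Bigl|Z_0^m(n-1)-A_n^{m\circ}-\sqrt{1-a_n^m(x)}\,Z_0^m(n)\Bigr|\le\sqrt{\eps_n}.
\]
Iterating, we obtain $|Z_0^m(m)-W_0^m-\Xi|\le C\sqrt{\eps_{m+1}}$. By Chebyshev's inequality, \eqref{close} fails for $i=0$ with probability at most $C\eps_{m+1}/\eta_m^2$.

Apply this to the chains of $\tau^is$ for $|i|<L_m$. Since $c_0$ is small, the total probability of failure of \eqref{close} or of $\mathcal E_m$ is at most $\kappa_m$. By \eqref{law}, $s_m$ is unstable with probability at most $2\kappa_m$. The claim is proved.

Put $\Psi_N^m(x)=(\phi^m(T^ix))_i$. In case (I), $c_{N+1}^m\to0$ almost everywhere as $N\to\infty$. So, with probability tending to $1$, $W^m$ is within $\eta_m/4$ of $\Psi_N^m(x)$ at the sites $|i|<L_m$. Stability then allows us to replace $W^m$ by $\Psi_N^m(x)$.
\end{proof}

\begin{lemma}\label{determ}
In case (I), the outputs $O^N$ converge in probability to a function of $x$ alone.
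\end{lemma}

\begin{proof}
Fix $M$, and let $Z'$ be an independent copy of $Z$.

\emph{Two copies of the noise give the same output.} Choose $K$ such that the Gaussian entries $Z_i^m$, $m\le M$, $|i|\le D_M$, have total probability at most $\eps_M$ of exceeding $K$ in modulus. By \eqref{law}, for large $M'$ the same holds for the entries $Z_i^m(M')$, with the bound $2\eps_M$, uniformly in $N\ge M'$. By (I), we can take $M'$ so large that, for $x$ outside a set of measure $\eps_M$:
\begin{itemize}
\item $\lambda_n(x)=1$ for some $n\in(M,M']$;
\item $\prod_{M<n\le M'}\min\{1,(1-a_n^m(x))^{1/2}+\eps_n\}\le\eta_M/(4K)$ for all $m\le M$.
\end{itemize}

Let $N_0$ be large, and consider the chains of $(x,Z)$ and $(x,Z')$ starting at level $N_0$. By lemma~\ref{predict} and \eqref{typical}, outside an event of probability $C\eps_M$ both satisfy $\mathcal E_M$, and at each level $n\in(M,M']$ both have the instruction $\iota_n(x,\Psi^n_{N_0}(x))$. One of these instructions is nonempty, so the two chains have the same $x_M$. By \eqref{mix}, their entries $Z_i^m(M)$ differ by at most $\eta_M/2$ for $m\le M$ and $|i|\le D_M$. Since $s_M$ is $M$-stable with probability at least $1-C\eps_M$,
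\begin{equation}\label{replica}
\PP\bigl(O^{N_0}_{\le M}(x,Z)\ne O^{N_0}_{\le M}(x,Z')\bigr)\le C\eps_M.
\end{equation}

\emph{Later steps do not change it.} Let $N\ge N_0$, and let $(s_n)$ be the chain of $(x,Z)$ starting at level $N$. By \eqref{law} for the last test in $\mathcal T_{N_0+1}$, and by \eqref{replica},
\[
\PP\bigl(O^N_{\le M}(x,Z)\ne O^{N_0}_{\le M}(x_{N_0},Z')\bigr)\le C\eps_M.
\]

Now compare the chains of $(x,Z')$ and $(x_{N_0},Z')$ starting at level $N_0$. Suppose that the first satisfies $\mathcal E_M$, that $(s_n)$ satisfies $\mathcal E_{N_0}$, and that $\lambda_n(x)=1$ for some $n\in(M,N_0]$. Descend from level $N_0$. As long as the instructions are empty, neither point moves. By stability and lemma~\ref{protect}(b), the two instructions at the next level then agree. A nonempty instruction is reached above level $M$, and after it the two chains coincide. Hence
\[
\PP\bigl(O^N_{\le M}(x,Z)\ne O^{N_0}_{\le M}(x,Z')\bigr)\le C\eps_M\qquad\text{for all }N\ge N_0.
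\]
As $M$ is arbitrary, $(O^N)$ is Cauchy in probability. Its limit $O$ satisfies $O(x,Z)=O(x,Z')$ almost surely.
\end{proof}

In case (II) the outputs converge as well. Indeed, for almost every $x$ there is $n_0$ such that $\theta_n(s)=s$ for all $n>n_0$ and all $Z$. So in both cases there is a limit $O$, and $\pi(\mu)$ is the law of the process $(O(\tau^is))_{i\in\Z}$.

\begin{lemma}\label{decode}
In both cases, the centre recorded in the $n$th component of $O(s)$ converges in probability to $x$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The centre recorded by $O^N$ is within $1/n$ of $x_n$. It suffices to show that $x_n\to x$ for almost every $x$, uniformly in $Z$ and $N\ge n$. In case (II), $x_n=x$ for large $n$.

In case (I), let $c$ be the main coordinate created in step $j$. Since $\ell_n^c\to0$, lemma~\ref{blocks} shows that for almost every $x$ some mask of $c$ has $\xi(x)=1$. By (P3), this mask equals $1$ at $x$ at all times. For large $n$, lemma~\ref{protect}(a) with $m=l=n$ shows that, unless $x_n=x$, the mask is at least $1-\rho_n$ at $x_n$, and $|z_t^c(x_n)-z_{t'}^c(x)|\le2\rho_n$. By (P2),
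\[
|f_j(x_n)-f_j(x)|\le2^{2-j}+2\rho_n.
\]
The functions $f_j$ separate points and each is repeated infinitely often, so $x_n\to x$.
\end{proof}

\begin{theorem}\label{main}
Every homeomorphism of a compact metric space with the marker property has a Cantor minimal isomorphic model.
\end{theorem}

\begin{proof}
Let $\mu$ be ergodic. In case (I), lemmas~\ref{determ} and~\ref{decode} show that the output process is a factor of $(X,\mu,T)$ from which $x$ can be recovered. So $\pi(\mu)$ is isomorphic to $\mu$.

In case (II), the $n$th component of $O(s)$ equals $o_n(s)$ for all large $n$. Thus $O(s)$ determines $x$ and all $Z_0^m$, and the output process determines $s$. So $\pi(\mu)$ is isomorphic to the product of $\mu$ with the Bernoulli shift $(\Omega,\gamma)$. Here $\mu$ has infinite entropy, and by theorem~\ref{absorb} this product is isomorphic to $\mu$.

The map $\pi$ is continuous and affine, so it commutes with ergodic decomposition. Let $f\in C(X)$, and let $F_n\in C(\mathcal K^\Z)$ evaluate $f$ at the centre recorded in the $n$th component at site $0$. By lemma~\ref{decode}, $\int F_n\,d\pi(\mu)\to\int f\,d\mu$ for ergodic $\mu$. By dominated convergence this holds for all invariant $\mu$. Hence $\pi$ is injective, and so it is an affine homeomorphism onto its image.

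As $\pi$ sends ergodic measures to ergodic ones, the ergodic components of any measure in the image lie in the image. Therefore the image is a closed face of the simplex of invariant measures of $\mathcal K^\Z$. It contains no periodic measures, because $X$ has no periodic points. Theorem~\ref{face} completes the proof.
\end{proof}

\section{Examples}\label{s6}

\begin{example}
Let $X$ be the product of the shift on $[0,1]^\Z$ with an odometer. It has the marker property and mean dimension $1$, so it does not have the small boundary property. The products of fixed points with Haar measure form an arc of ergodic measures. An arc is not a countable union of compact zero-dimensional sets, so the theorem of \cite{DJLQ} does not apply either. Theorem~\ref{main} gives a Cantor minimal model.

This system also shows that the restriction to finite entropy in theorem~\ref{thin} is necessary. Without it, the theorem would give the small boundary property.
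\end{example}

\begin{example}
Minimal systems of positive mean dimension were constructed in \cite{LW}, and some have no nontrivial factor of finite topological entropy \cite{L}. Each of them has a Cantor minimal isomorphic model, which has infinite symbolic factors. Thus, among minimal systems, neither property can be detected from the simplex of invariant measures together with the isomorphism types of its extreme points.
\end{example}

\section{Final remarks}\label{s7}

The marker property was used only to obtain the towers of lemma~\ref{tower} and to exclude periodic points. The question of Downarowicz remains open for aperiodic systems without it. Such systems can even be isometric: the example of \cite{DL} has mean dimension zero and embeds in no cubical shift, so by \cite{GQT} it lacks the marker property.

We also leave open the case of noninvertible maps, where theorem~\ref{absorb} is not available.

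\end{document}
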